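\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\imp}{\supset}
\newcommand{\diam}{\Diamond}
\newcommand{\K}{\mathsf{K}}
\newcommand{\IMC}{\Box\text{-}\mathsf{IMC}}
\newcommand{\IE}{\mathsf{IE}_0}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\CCDL}{\mathsf{CCDL}^{\mathsf p}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\IPL}{\mathsf{IPL}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\rt}{\mathrel{\triangleright}}
\newcommand{\dn}{\mathrel{\triangledown}}

\title{Modal reduction principles:\\ Undecidability and incompleteness over\\ intuitionistic and classical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

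\begin{document}
\maketitle

\begin{abstract}
A modal reduction principle is an axiom, such as \textsf T, \textsf D, \textsf B, \textsf 4 or \textsf 5, by which one string of modalities implies another. We show that finitely many such principles can make a basic modal logic undecidable or incomplete. We start with principles containing only Necessity, and prove that $\K$ extended with $\Box^3p\imp\Box^2p$ and $\Box^4p\imp\Box^5p$ is undecidable. The exponents $2,3,4,5$ can be replaced by any $2\le n<m<l<k$, and $\K$ by any weaker base down to the intuitionistic non-normal logic $\IMC$. With both modalities, we obtain one finite set of principles that makes undecidable every base between $\K$ and intuitionistic logic with two congruential operators. Finally, we give three principles that axiomatise a Kripke incomplete extension of $\K$. This answers in the negative the long-standing questions whether all extensions of $\K$ by finitely many reduction principles are decidable, have the finite model property, or are Kripke complete.
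\end{abstract}

\section{Introduction}

A modal logic is usually specified by two choices. One fixes a base system, and then adds a few axioms reflecting the intended reading of the modalities. The most familiar of these axioms, \textsf T, \textsf D, \textsf B, \textsf 4 and \textsf 5, have a common shape. They are \emph{modal reduction principles}, that is, formulas $\mu p\imp\nu p$ where $\mu$ and $\nu$ are strings of $\Box$ and $\diam$.

On the side of the base, there has been a steady move towards weaker systems. Dalmonte, Grellois and Olivetti \cite{DGO} combine two ways of weakening $\K$: the passage to intuitionistic logic and the rejection of normality. They obtain 12 monomodal and 24 bimodal logics and prove all of them decidable. Their neighbourhood semantics also covers Constructive $\K$ ($\CK$, Bellin \emph{et al.}~\cite{Bellin}) and the propositional fragment $\CCDL$ of Wijesekera's logic \cite{Wijesekera}. The first task that they leave for further work is to extend these systems with axioms like the ones above. Single cases can be hard: for the intuitionistic logic $\IK$ (Simpson \cite{Simpson}), decision procedures for the transitive extensions have been found only recently (Girlando \emph{et al.}~\cite{Girlando}, Piazza \cite{Piazza}). It is therefore natural to look for a general theorem.

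On the side of the axioms, such a theorem is missing even over $\K$. Reduction principles have been studied as a class since Fitch \cite{Fitch} and van Benthem \cite{vB76}, and there are several positive results. The principles $\diam^a\Box^bp\imp\Box^c\diam^dp$ always give Kripke complete logics (Lemmon and Scott \cite{LS}). The finite model property holds for $\Box p\imp\Box^mp$ and for $\Box^mp\imp\Box p$ (Gabbay \cite{Gabbay}), for the McKinsey axiom (Fine \cite{Fine}), and for \emph{every} extension of $\mathsf{K4}$ by reduction principles (Zakharyaschev \cite{Z97}). What remains of the last theorem without transitivity is a well-known problem, see \cite{Z97}, Chagrov and Zakharyaschev \cite[Ch.~11]{CZ}, and Wolter and Zakharyaschev \cite{WZ}. It has received attention in particular for the axioms $\Box^mp\imp\Box^np$. Lyon and Ostropolski-Nalewaja \cite{Lyon} study those with $n<m$, and Kudinov and Shapirovsky \cite{KS} those with $m<n$, on frames of finite height.

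With several independent accessibility relations, undecidability is known, since reduction principles can then describe a rewriting system (Fari\~nas del Cerro and Penttonen \cite{FP}, Chagrov and Shehtman \cite{CS}). With a single relation, to our knowledge, no undecidable or incomplete example has been published. The question is then the following:
\begin{quote}
\emph{does a basic modal logic remain decidable, or at least complete, when finitely many reduction principles are added to it?}
\end{quote}
We show that the answer is negative.
\begin{itemize}
\item \textbf{Monomodal logics.} The logic
\[
\K+\{\Box\Box\Box p\imp\Box\Box p,\ \ \Box\Box\Box\Box p\imp\Box\Box\Box\Box\Box p\}
\]
is undecidable. The result holds for a whole range of exponents, and for every base between $\IMC$ and $\K$ (Theorem~\ref{thm:mono}). In particular, two Lemmon--Scott axioms are enough to lose decidability and the finite model property.
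\item \textbf{Bimodal logics.} One finite set of principles makes all 24 bimodal logics of \cite{DGO} undecidable, including those that are not monotonic (Theorem~\ref{thm:bi}).
\item \textbf{Semantics.} Adding $\Box^4\diam p\imp\diam^4\Box p$ to the logic displayed above gives a Kripke incomplete logic (Theorem~\ref{thm:inc}). By contrast, over the monotonic intuitionistic bases, all principles with $\mu$ non-empty preserve neighbourhood completeness (Proposition~\ref{prop:neigh}).
\end{itemize}

The first theorem rests on two ideas. The inclusion $R^2\subseteq R^3$ can be read as a rewriting rule on labelled paths, and one sweep of this rule along a path produces a path twice as long. Successive sweeps draw a hyperbolic grid, inside which an ordinary grid can be laid out, much as in Robinson \cite{Robinson}. The obstacle is that the inclusion applies to all paths, not only to those that we want to rewrite. We remove it by adding finitely many points that satisfy all unwanted instances at once and lie too far away to interfere with the wanted ones. These points also make $R^4$ the total relation. This yields the second axiom, which in turn lets a formula speak about the whole model.

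The other two theorems also adapt older devices. The use of dead ends to tell points apart comes from Thomason's simulations \cite{Th75}. The use of a McKinsey-like axiom together with finite and cofinite sets goes back to Thomason \cite{Th72} and van Benthem \cite{vB78}.

\section{Logics with reduction principles}

\subsection{Hilbert systems}

Formulas are built from propositional variables by $\bot,\land,\lor,\imp,\Box,\diam$. We write $\neg A$ for $A\imp\bot$, and the empty conjunction is $\top$. Intuitionistic propositional logic is denoted by $\IPL$. We need the following rules and axioms, named as in \cite{DGO}:
\[
\mathsf E_\Box\ \ \frac{A\imp B\quad B\imp A}{\Box A\imp\Box B}
\qquad\qquad
\mathsf E_\diam\ \ \frac{A\imp B\quad B\imp A}{\diam A\imp\diam B}
\]
\[
\mathsf M_\Box\ \ \Box(A\land B)\imp\Box A
\qquad\qquad
\mathsf C_\Box\ \ \Box A\land\Box B\imp\Box(A\land B)
\]
\[
\mathsf K_\Box\ \ \Box(A\imp B)\imp(\Box A\imp\Box B).
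\]
The logic $\IMC$ extends $\IPL$, in the language without $\diam$, with $\mathsf E_\Box$, $\mathsf M_\Box$ and $\mathsf C_\Box$. It derives $\mathsf K_\Box$, and it is closed under the monotonicity rule, from $A\imp B$ to $\Box A\imp\Box B$. We call $\IE$ the extension of $\IPL$ with $\mathsf E_\Box$ and $\mathsf E_\diam$ only. As usual, $\K$ is the least classical normal modal logic, where $\diam$ is the dual of $\Box$.

All logics of \cite{DGO}, as well as $\CK$, $\CCDL$ and $\IK$, are contained in $\K$. The bimodal ones contain $\IE$, and those with $\mathsf M_\Box$ and $\mathsf C_\Box$ contain $\IMC$.

\begin{definition}
A \emph{modality} is a finite, possibly empty, string over $\{\Box,\diam\}$. A \emph{reduction principle} is a formula $\mu p\imp\nu p$, where $\mu,\nu$ are modalities and $p$ is a variable. For a system $\mathsf L$ and a set $\Gamma$ of principles, $\mathsf L+\Gamma$ is obtained by adding all instances of members of $\Gamma$ as axioms. A set of formulas lies \emph{between} $\mathsf L_1$ and $\mathsf L_2$ if it contains all theorems of $\mathsf L_1$ and only theorems of $\mathsf L_2$.
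\end{definition}

\subsection{Relational semantics}

A \emph{Kripke frame} is a pair $\langle W,R\rangle$ with $R\subseteq W\times W$. We write $x\to y$ for $xRy$, and say that $x$ \emph{sees} $y$. An \emph{$r$-path} is a sequence of $r$ consecutive edges; points may be repeated. For $X\subseteq W$, the set $\diam X$ consists of the points with a successor in $X$, and $\Box X$ of the points with all successors in $X$. The set $\mu X$ is defined by composition. Recall that $\Box^mp\imp\Box^np$ is valid in a Kripke frame if and only if $R^n\subseteq R^m$.

A \emph{general frame} has in addition a Boolean algebra of \emph{admissible} subsets of $W$, closed under $\diam$, in which variables take their values. If the members of $\Gamma$ are valid in a general frame, then so are all theorems of $\K+\Gamma$. The logic $\K+\Gamma$ is \emph{Kripke complete} if it proves every formula valid in all Kripke frames that validate $\Gamma$.

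\section{Monomodal logics}\label{sec:mono}

Throughout this section we fix integers $2\le n<m<l<k$, and let
\[
\Gamma=\{\Box^mp\imp\Box^np,\ \ \Box^lp\imp\Box^kp\}.
\]

\begin{theorem}\label{thm:mono}
Every set of formulas between $\IMC+\Gamma$ and $\K+\Gamma$ is undecidable.
\end{theorem}

We reduce the tiling problem. The reduction needs a method for deriving formulas in the weakest logic of the interval, and a method for building countermodels for the strongest one. We present them in this order.

\subsection{Words and clauses}

Let $\Lambda$ be a finite set of variables, called \emph{labels}. For a word $w$ over $\Lambda$ and a formula $X$ we define $w[X]$, and for a non-empty word $ws$ ending in the label $s$ we define $N(ws)$:
\[
\varepsilon[X]=X,\qquad (sw)[X]=s\imp\Box\,w[X],\qquad N(ws)=w[\neg s].
\]
Thus $N(ww')=w[N(w')]$ for non-empty $w'$. Suppose that exactly one label is true at each point of a Kripke model. Then $N(w)$ holds at $x$ if and only if no path starting at $x$ has $w$ as its sequence of labels.

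A \emph{clause} is a pair $(w,D)$, where $w$ is a non-empty word and $D$ is a finite set of non-empty words. Its formula is
\[
\textstyle\bigwedge_{w'\in D}N(w')\imp N(w).
\]
In a model as above, it says that a point that starts a path labelled $w$ also starts a path labelled by a member of $D$. If $D$ is empty, it forbids paths labelled $w$.

Fix a finite set $\mathcal C$ of clauses. Let $\gamma$ be the conjunction of their formulas and of $\bigvee\Lambda$, and let $G=\bigwedge_{i<k}\Box^i\gamma$. We write $\gamma\vdash A$ if $A$ is obtained by modus ponens and necessitation from $\gamma$ and from $\diam$-free instances of the axioms of $\IPL$, of $\mathsf K_\Box$, and of $\Box^mp\imp\Box^np$. No substitution is applied to $\gamma$.

\begin{lemma}\label{lem:ded}
If $\gamma\vdash A$, then $G\imp A$ is a theorem of $\IMC+\Gamma$.
\end{lemma}
\begin{proof}
The formula $G$ has the conjuncts $\Box\gamma,\dots,\Box^{k-1}\gamma$, and it implies $\Box^k\gamma$ by $\Box^l\gamma\imp\Box^k\gamma$. Hence $G\imp\Box G$ is a theorem, by $\mathsf C_\Box$. We now argue by induction on the derivation of $A$. The only case that is not immediate is necessitation. From $G\imp A$ we get $\Box G\imp\Box A$ by monotonicity, and so $G\imp\Box A$.
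\end{proof}

We call a non-empty word $w$ \emph{alive} if $\gamma\nvdash N(w)$.

\begin{lemma}\label{lem:alive}
Let $w_0,w_1$ be possibly empty words and $s,t$ labels.
\begin{itemize}
\item[(a)] Every non-empty prefix of an alive word is alive.
\item[(b)] If $(w,D)\in\mathcal C$ and $w_0w$ is alive, then $w_0w'$ is alive for some $w'\in D$. If $(w,\emptyset)\in\mathcal C$, then $w$ is not a factor of any alive word.
\item[(c)] If $w_0\,s\,u\,t\,w_1$ is alive and $|u|=n-1$, then $w_0\,s\,u'\,t\,w_1$ is alive for some word $u'$ with $|u'|=m-1$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on $w$, using necessitation and $\mathsf K_\Box$, we have for every finite, possibly empty, family of formulas $X_i$:
\begin{equation}\label{eq:lift}
\textstyle\text{if }\ \gamma\vdash\bigwedge_iX_i\imp X,\ \text{ then }\ \gamma\vdash\bigwedge_iw[X_i]\imp w[X].
\end{equation}

(a) Since $\neg s\imp(s\imp\Box N(w'))$ is intuitionistically valid, (\ref{eq:lift}) gives $\gamma\vdash N(ws)\imp N(wsw')$.

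(b) Apply (\ref{eq:lift}) with the word $w_0$ to the formula of the clause. The second claim follows from the first one and (a).

(c) Let $X=N(tw_1)$. By induction on $r$ we have $\gamma\vdash\Box^rX\imp v[X]$ for every word $v$ of length $r$. Using $\gamma\vdash\bigvee\Lambda$, we also have $\gamma\vdash\bigwedge_{|v|=r}v[X]\imp\Box^rX$. Therefore each of the formulas
\[
\textstyle\bigwedge_{|u'|=m-1}N(su'tw_1),\qquad s\imp\Box^mX,\qquad s\imp\Box^nX,\qquad N(sutw_1)
\]
provably implies the next one. Now apply (\ref{eq:lift}) with the word $w_0$.
\end{proof}

\subsection{Completion of labelled graphs}

Let $H$ be a non-empty directed graph in which each point has one label from a finite set $\Lambda_0$. Suppose that some ordered pairs of labels are declared \emph{active}. A path of $H$ is active if the labels of its first and last points form an active pair. We extend $H$ so that all other paths satisfy the axiom $\Box^mp\imp\Box^np$ for a trivial reason.

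\begin{definition}
The \emph{completion} $H^+$ of $H$ has new points $g$, $h$, and $s^1,\dots,s^{m-1}$ for each $s\in\Lambda_0$. Its new edges are:
\begin{itemize}
\item $x\to s^1$ for each $x\in H$ with label $s$, and $s^1\to s^2\to\dots\to s^{m-1}$;
\item $s^{m-1}\to z$ for each $z\in H$ whose label $t$ is such that $(s,t)$ is not active;
\item $s^{m-2}\to g$ and $s^{m-1}\to g$;
\item an edge from $g$ to every new point, including $g$ and $h$;
\item an edge from $h$ to every point.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:compl}
Suppose that for every active $n$-path of $H$ there is an $m$-path of $H$ with the same ends. Let $R$ be the edge relation of $H^+$. Then:
\begin{itemize}
\item[(i)] every $m$-path of $H^+$ between two points of $H$ whose labels form an active pair lies inside $H$;
\item[(ii)] $R^r$ is the total relation for all $r>m$;
\item[(iii)] $R^n\subseteq R^m$.
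\end{itemize}
In particular, $H^+$ validates $\Gamma$.
\end{lemma}
\begin{proof}
A path that leaves $H$ at a point labelled $s$ must go through $s^1,\dots,s^{m-2}$, and then to $s^{m-1}$ or $g$. Of these points only $s^{m-1}$ has successors in $H$. So the path needs at least $m$ steps to come back to $H$. If it takes exactly $m$ steps, then it comes back at a label $t$ with $(s,t)$ not active. This proves (i), and also shows that $n$-paths between points of $H$ lie inside $H$.

Since $m\ge3$ and $g$ sees itself, every new point reaches $g$ in exactly $m-2$ steps, and every point reaches $g$ in exactly $m-1$ steps. Continuing through $h$ we obtain (ii). We also obtain that $xR^mz$ whenever $x$ or $z$ is new.

For (iii) it remains to consider an $n$-path of $H$, from $x$ to $z$. If it is active, we use the hypothesis. Otherwise $x\to s^1\to\dots\to s^{m-1}\to z$, where $s$ is the label of $x$.
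\end{proof}

\subsection{Tilings}

Let $T$ be a finite set of square tiles with coloured sides. A \emph{tiling} is a map $f\colon\Nat\times\Nat\to T$ such that the right colour of $f(d,i)$ is the left colour of $f(d,i+1)$, and the bottom colour of $f(d,i)$ is the top colour of $f(d+1,i)$. By K\"onig's lemma, $T$ has a tiling if and only if it tiles all finite squares. This property is undecidable (Berger \cite{Berger}).

We call the tiles of $T$ \emph{real}. For each colour $e$ we add a \emph{wire}, a tile with colour $e$ on the left and on the right, and with a fixed new colour at the top and at the bottom. Let
\[
c=m-n+1\ge2.
\]
A \emph{cell} consists of a \emph{depth} in $\mathbb Z_{m+1}$, a \emph{position} in $\mathbb Z_{c^2}$, a real tile or a wire, and a \emph{kind}, which is \emph{left}, \emph{base} or \emph{inner}. The set $\Lambda$ of labels consists of the cells and of two more labels $o$ and $*$. We write $\bar o$ for the word $o^{n-2}$. For cells $s,t$ we define:
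\begin{itemize}
\item $s\rt t$ if the depths are equal, $\mathrm{pos}(t)=\mathrm{pos}(s)+1$, and the right colour of $s$ is the left colour of $t$;
\item $s\dn t$ if $\mathrm{depth}(t)=\mathrm{depth}(s)+1$ and the bottom colour of $s$ is the top colour of $t$;
\item $(s,t)$ is \emph{active} if $\mathrm{depth}(t)=\mathrm{depth}(s)+1$ and $\mathrm{pos}(s)=c\,(\mathrm{pos}(t)-1)$.
\end{itemize}
No pair containing $o$ or $*$ is active. Notice that if $s\dn t$, then both tiles are real or both are wires.

Let $\mathcal L$ be the set of cells of kind left with position $0$ and a real tile. Let $\mathcal B$ be the set of cells of kind base with a real tile. The set $\mathcal C$ consists of the following clauses:
\begin{itemize}
\item[(C1)] $(s,\{s\,\bar o\,t\mid t\in\mathcal L,\ s\dn t\})$, for $s\in\mathcal L$;
\item[(C2)] $(s,\{s\,t\mid t\in\mathcal B,\ s\rt t\})$, for $s\in\mathcal L\cup\mathcal B$;
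\item[(C3)] $(s\,u\,t,\emptyset)$, for every active pair $(s,t)$ and every word $u$ of length $m-1$, \emph{except} the words $u=s_1\dots s_c\,\bar o$ such that $s\rt s_1\rt\dots\rt s_c\dn t$ and $s_1,\dots,s_{c-1}$ carry wires.
\end{itemize}
Let $\gamma$ and $G$ be obtained from $\mathcal C$ as above, and let $\delta=\bigwedge_{s\in\mathcal L}\neg s$. These formulas are computable from $T$.

A \emph{row} is a word $x_0\dots x_r$ of cells with $x_0\in\mathcal L$ and $x_j\rt x_{j+1}$ for $j<r$. All its cells have the same depth, and $x_j$ has position $j$ modulo $c^2$. The next proof builds one row from another by a sweep. For $n=2$ and $m=3$, a sweep begins as follows:
\[
y_0\,x_0\,x_1\,x_2\dots\ \leadsto\ y_0\,y_1\,y_2\,x_1\,x_2\dots\ \leadsto\ y_0\,y_1\,y_2\,y_3\,y_4\,x_2\dots
\]

\begin{lemma}\label{lem:sound}
If $T$ has no tiling, then $\gamma\vdash\delta$.
\end{lemma}
\begin{proof}
We first prove the following claim. Suppose that $w\,s\,\bar o\,x_0\dots x_r$ is alive, where $s\in\mathcal L$, $x_0\dots x_r$ is a row, and $s\dn x_0$. Then $w\,y_0\dots y_{cr}$ is alive for some row $y_0\dots y_{cr}$ such that $y_0=s$, $y_{cj}\dn x_j$ for all $j\le r$, and $y_i$ carries a wire whenever $c$ does not divide $i$.

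We choose the cells $y_i$ by induction on $j$, keeping the word
\[
w\,y_0\dots y_{cj}\,\bar o\,x_j\,x_{j+1}\dots x_r
\]
alive. For $j=0$ this is the hypothesis. Let $j<r$. The pair $(y_{cj},x_{j+1})$ is active, and there are $n-1$ letters between its members. By Lemma~\ref{lem:alive}(c), we can replace them with $m-1$ letters so that the word remains alive. By (C3) and Lemma~\ref{lem:alive}(b), the new letters form a word $y_{cj+1}\dots y_{cj+c}\,\bar o$ with the required properties. When $j=r$, we pass to a prefix by Lemma~\ref{lem:alive}(a). This proves the claim.

Now assume $\gamma\nvdash\delta$, so that some $s_0\in\mathcal L$ is alive, and let $D\in\Nat$. Applying Lemma~\ref{lem:alive}(b) $D$ times with (C1), and then $D$ times with (C2), we obtain an alive word
\[
s_0\,\bar o\,s_1\,\bar o\dots\bar o\,s_D\,t_1\dots t_D,
\]
where $s_0\dn s_1\dn\dots\dn s_D$ are in $\mathcal L$, and $s_D\,t_1\dots t_D$ is a row with only real tiles. Call it row $D$. Repeated use of the claim gives rows $D-1,\dots,0$, where row $d$ begins with $s_d$.

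By downward induction on $d$, the real tiles of row $d$ are exactly those with index $i\,c^{D-d}$, for $0\le i\le D$. The $i$-th real tile of row $d$ matches vertically the $i$-th real tile of row $d+1$. Consecutive real tiles of a row match horizontally, since they are separated only by wires. Hence $T$ tiles a square of side $D+1$. As $D$ is arbitrary, $T$ has a tiling.
\end{proof}

\begin{lemma}\label{lem:model}
If $T$ has a tiling, then there is a Kripke model, on a frame validating $\Gamma$, in which $\gamma$ is true everywhere and $\delta$ is false somewhere.
\end{lemma}
\begin{proof}
Let $f$ be a tiling. We define a labelled graph $H$. Its \emph{nodes} are the triples $(D,d,j)\in\Nat^3$ with $d\le D$, where for each $d$ all the triples $(D,d,0)$ are identified. There is a \emph{right edge} from $(D,d,j)$ to $(D,d,j+1)$. For $d<D$ there is a \emph{descent} from $(D,d,cj)$ to $(D,d+1,j)$. This is a path of length $n-1$ whose $n-2$ inner points are fresh and labelled $o$. For $j=0$ we take just one descent for each $d$.

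The node $(D,d,j)$ is labelled by a cell with depth $d$ modulo $m+1$ and position $j$ modulo $c^2$. Its kind is left if $j=0$, base if $j>0$ and $d=D$, and inner otherwise. Write $j=i\,c^{D-d}+r$ with $0\le r<c^{D-d}$. The tile is $f(d,i)$ if $r=0$, and otherwise it is the wire with the right colour of $f(d,i)$. For $j=0$ the label does not depend on $D$.

The labels at the ends of a right edge are related by $\rt$, and those at the ends of a descent by $\dn$. Hence (C1) holds in $H$. So does (C2), which is witnessed by the edges $(D,D,j)\to(D,D,j+1)$.

Consider an active path of length $n$ or $m$. It consists of right edges and at most $m$ whole descents. Comparing depths modulo $m+1$, we see that it has exactly one descent. So it has one right edge if its length is $n$, and $c$ right edges if its length is $m$. Since the path is active, its first node has the form $(D,d,ci)$. Descents start only at multiples of $c$, so the number of right edges before the descent is $0$ or $c$. There are thus three cases.
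\begin{itemize}
\item The length is $n$, and the path is a descent followed by a right edge. It goes from $(D,d,ci)$ to $(D,d+1,i+1)$ for some $D>d$. Then $c$ right edges followed by a descent form an $m$-path with the same ends.
\item The length is $m$, and the descent comes first. The path ends at a node with third coordinate $i+c$. Being active then means $ci\equiv c(i+c-1)$ modulo $c^2$, which is impossible because $c\ge2$.
\item The length is $m$, and the descent comes last. Then $d<D$, so the nodes $(D,d,ci+1),\dots,(D,d,ci+c-1)$ carry wires. The labels of the path form one of the exceptions in (C3).
\end{itemize}
Hence Lemma~\ref{lem:compl} applies, and $H^+$ validates $\Gamma$. Give the label $*$ to the new points, and make each label true exactly at the points that have it. Clauses (C1) and (C2) still hold, and (C3) holds by Lemma~\ref{lem:compl}(i) and the cases above. So $\gamma$ is true everywhere. The formula $\delta$ is false at $(0,0,0)$.
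\end{proof}

\subsection{Undecidability and other consequences}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
If $T$ has no tiling, then $G\imp\delta$ is a theorem of $\IMC+\Gamma$, by Lemmas~\ref{lem:sound} and~\ref{lem:ded}. If $T$ has a tiling, then $G\imp\delta$ is not a theorem of $\K+\Gamma$, by Lemma~\ref{lem:model}. So a set between the two logics contains $G\imp\delta$ if and only if $T$ has no tiling.
\end{proof}

\begin{corollary}
Let $\mathsf L$ be $\K$, $\IK$, $\CK$, $\CCDL$, or any logic of \cite{DGO} containing $\mathsf M_\Box$ and $\mathsf C_\Box$. Then $\mathsf L+\Gamma$ is undecidable and lacks the finite model property.
\end{corollary}
\begin{proof}
The logic lies in the interval of Theorem~\ref{thm:mono}. It is finitely axiomatised, so it would be decidable if it were complete with respect to its finite algebras or finite frames.
\end{proof}

The corollary still holds if we add the dual principles $\diam^np\imp\diam^mp$ and $\diam^kp\imp\diam^lp$ to a bimodal $\mathsf L$, since they are theorems of $\K+\Gamma$.

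The second member of $\Gamma$ served only to turn $\gamma$ into a local assumption. We therefore also obtain a classification for the first member alone. Recall that the \emph{global consequence} relation of a normal logic allows necessitation to be applied to the assumptions.

\begin{corollary}
Let $0\le a<b$. Global consequence from finite sets of formulas in $\K+\{\Box^bp\imp\Box^ap\}$ is decidable if and only if $a\le1$.
\end{corollary}
\begin{proof}
Let $a\ge2$, and take $n=a$ and $m=b$. By Lemmas~\ref{lem:sound} and~\ref{lem:model}, $\delta$ is a global consequence of $\gamma$ if and only if $T$ has no tiling. The case $a\le1$ is known \cite{Gabbay}: the logic is canonical, and the condition $R^a\subseteq R^b$ is preserved by the least filtration.
\end{proof}

\section{Bimodal logics}

The derivations of Section~\ref{sec:mono} use $\mathsf M_\Box$ and $\mathsf C_\Box$. We now show that both can be dispensed with if the principles may contain $\diam$. The idea is to find two modalities that behave, on a suitable frame, as the generators of a given semigroup.

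By Hall \cite{Hall}, there is a semigroup $S$ with two generators $a,b$, presented by finitely many equations between non-empty words, whose word problem is undecidable. Let
\[
\sigma=\Box\diam\Box\Box\diam,\qquad \mu_a=\sigma\diam\Box,\qquad \mu_b=\sigma\Box\Box.
\]
For a non-empty word $w=e_1\dots e_r$ over $\{a,b\}$ put $\mu_w=\mu_{e_1}\dots\mu_{e_r}$. Let $\Delta$ consist of the principles $\mu_wp\imp\mu_{w'}p$ and $\mu_{w'}p\imp\mu_wp$, for each defining equation $w=w'$ of $S$.

Let $M$ be $S$ with an identity $1$ adjoined. We define a Kripke frame whose points are the elements of $M$, a point $\dagger$ without successors, and for each $x\in M$ nine further points, which lie on the paths
\[
x\to x^1\to x^2\to x^3,\qquad x^3\to x^4_e\to x^5_e\to x^6_e\to xe\quad(e=a,b).
\]
In addition, the points $x^2$, $x^4_a$, $x^5_b$, $x^6_a$ and $x^6_b$ see $\dagger$. We call them \emph{exits}.

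\begin{lemma}\label{lem:gadget}
Let $X$ be a set of points.
\begin{itemize}
\item[(i)] For a point outside $M$, membership in $\sigma X$ does not depend on $X$.
\item[(ii)] For $x\in M$ and a non-empty word $w$, we have $x\in\mu_wX$ if and only if $xw\in X$ and $\dagger\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
The point $\dagger$ belongs to every set $\Box Y$ and to no set $\diam Y$. Hence an exit belongs to every set $\diam\Box Y$ and to no set $\Box\diam Y$.

(i) The set $\sigma X$ contains $\dagger$ and no exit. It contains $x^1$, $x^4_b$ and $x^5_a$, since the only successor of each of them is an exit. The remaining point is $x^3$. We have $x^6_b\notin\Box\diam X$, so $x^5_b\notin\Box\Box\diam X$, so $x^4_b\notin\diam\Box\Box\diam X$, and thus $x^3\notin\sigma X$.

(ii) Let $P_e$ be the statement that $xe\in X$ and $\dagger\in X$. It is equivalent to $x^6_e\in\Box X$.

For $e=a$, the exit $x^5_b$ is in $\diam\Box X$, so $x^4_b\in\diam\diam\Box X$. On the other hand, $x^4_a\in\diam\diam\Box X$ if and only if $P_a$. Hence $x^3$ belongs to $Y_a=\Box\diam\diam\Box X$ if and only if $P_a$.

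For $e=b$, the exit $x^4_a$ is in $\diam\Box\Box X$, whereas $x^4_b\in\diam\Box\Box X$ if and only if $P_b$. Hence $x^3$ belongs to $Y_b=\Box\diam\Box\Box X$ if and only if $P_b$.

Now $\mu_eX=\Box\diam\Box Y_e$ and $\dagger\in Y_e$, so $x\in\mu_eX$ if and only if $x^3\in Y_e$. This proves the claim for words of length one. The general case follows by induction, as $\dagger\in\mu_wX$ for every non-empty $w$.
\end{proof}

\begin{theorem}\label{thm:bi}
Every set of formulas between $\IE+\Delta$ and $\K+\Delta$ is undecidable. It is already undecidable which reduction principles belong to it.
\end{theorem}
\begin{proof}
We show that such a set contains $\mu_wp\imp\mu_{w'}p$ if and only if $w=w'$ in $S$.

Suppose that $w=w'$ in $S$. Each application of a defining equation inside a word is simulated in $\IE+\Delta$ by two instances of members of $\Delta$, followed by $\mathsf E_\Box$ and $\mathsf E_\diam$. So the principle is derivable.

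Conversely, the frame above validates $\Delta$. At the points of $M$ this follows from Lemma~\ref{lem:gadget}(ii). At the other points it follows from Lemma~\ref{lem:gadget}(i), as both sides of each principle begin with $\sigma$. If $w\ne w'$ in $S$, make $p$ true exactly at $\dagger$ and at the element $w$ of $M$. Then $\mu_wp\imp\mu_{w'}p$ is false at $1$.
\end{proof}

In particular, each of the 24 bimodal logics of \cite{DGO} becomes undecidable when $\Delta$ is added.

\section{Semantics}

We now turn to completeness. Here the answer depends on the base.

\subsection{Neighbourhood completeness over intuitionistic bases}

The frames of \cite{DGO} are tuples $\langle W,\preceq,\mathcal N_\Box,\mathcal N_\diam\rangle$, where $\preceq$ is a preorder and $\mathcal N_\Box,\mathcal N_\diam$ are neighbourhood functions. Variables denote upward closed sets, and the modalities act on sets by
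\[
\Box\alpha=\{w\mid\alpha\in\mathcal N_\Box(w)\},\qquad \diam\alpha=\{w\mid W\setminus\alpha\notin\mathcal N_\diam(w)\}.
\]
Each logic $\mathsf L$ considered there is characterised by conditions on the two functions. We call the frames that satisfy them $\mathsf L$-frames.

\begin{proposition}\label{prop:neigh}
Let $\mathsf L$ be $\CK$, $\CCDL$ or a monotonic logic of \cite{DGO}. Let $\Sigma$ be a set of principles $\mu p\imp\nu p$ in its language, with $\mu$ non-empty. Then $\mathsf L+\Sigma$ is sound and complete with respect to the $\mathsf L$-frames that validate $\Sigma$.
\end{proposition}
\begin{proof}
Soundness is immediate. For completeness, we take the canonical model for monotonic logics of \cite[Sections 6 and 7]{DGO}, built on the prime theories of $\mathsf L+\Sigma$. Let $|A|$ be the set of prime theories containing $A$. The neighbourhood functions of this model are such that
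\begin{equation}\label{eq:can}
\textstyle\mu\alpha=\bigcup\{\,|\mu A|\ :\ |A|\subseteq\alpha\,\}
\end{equation}
for $\mu=\Box$ and for $\mu=\diam$. The proofs given there of the truth lemma and of the frame conditions use only that the axioms and rules of $\mathsf L$ are available, so they apply to $\mathsf L+\Sigma$.

We show that (\ref{eq:can}) holds for all non-empty $\mu$. Assume it for $\mu$, and let $\circ\in\{\Box,\diam\}$. If $|A|\subseteq\alpha$, then $|\mu A|\subseteq\mu\alpha$, so $|{\circ}\mu A|\subseteq{\circ}\mu\alpha$. Conversely, let $|B|\subseteq\mu\alpha$. By the prime extension lemma, $B$ provably implies some $\mu A_1\lor\dots\lor\mu A_r$ with all $|A_i|\subseteq\alpha$. Put $A=A_1\lor\dots\lor A_r$. Then $|A|\subseteq\alpha$, and $|{\circ}B|\subseteq|{\circ}\mu A|$ by monotonicity. This proves (\ref{eq:can}) for ${\circ}\mu$.

For a member $\mu p\imp\nu p$ of $\Sigma$ and $|A|\subseteq\alpha$, we have $|\mu A|\subseteq|\nu A|\subseteq\nu\alpha$. Hence $\mu\alpha\subseteq\nu\alpha$ by (\ref{eq:can}), and the canonical frame validates $\Sigma$.
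\end{proof}

This argument treats $\Box$ and $\diam$ in the same way, which is possible because they are not dual. Over $\K$, with its relational semantics, no such general result holds.

\subsection{Relational incompleteness over $\K$}

\begin{theorem}\label{thm:inc}
The logic $\K+\Theta$ is Kripke incomplete, where
\[
\Theta=\{\Box^3p\imp\Box^2p,\ \ \Box^4p\imp\Box^5p,\ \ \Box^4\diam p\imp\diam^4\Box p\}.
\]
\end{theorem}

A \emph{splitting} of a frame is a colouring of its points by $0$ and $1$ such that every point sees both colours. A splitting refutes the third principle, if we make $p$ true at the points of colour $1$. Conversely, if $R^4$ is total, then every valuation that refutes the third principle defines a splitting. We write a formula that guarantees a splitting in Kripke frames, but can be satisfied in a general frame with no admissible splitting.

We use the variables $z$ and $a_i,b_i,v_i,y_i,t_i$, for $i=0,1$. Let $\eta$ be the conjunction of the following formulas, where the first two are taken for both values of $i$:
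\begin{itemize}
\item[($\eta1$)] $a_i\imp\Box\bigl(\Box(\diam v_{1-i}\imp y_{1-i})\ \lor\ (b_i\land\Box(\diam v_{1-i}\imp v_i))\bigr)$;
\item[($\eta2$)] $y_i\imp\Box\neg z\land\Box\Box(\diam v_{1-i}\imp y_{1-i})$;
\item[($\eta3$)] a formula saying that at most one of $t_0,t_1,b_0,b_1$ is true;
\item[($\eta4$)] $(\diam t_0\land\diam t_1)\ \lor\ \bigl(\diam t_1\land\diam(b_0\land\diam(v_0\land z))\bigr)\ \lor\ \bigvee_{i=0,1}(a_i\land\diam t_{1-i}\land\diam b_{1-i})$.
\end{itemize}
Theorem~\ref{thm:inc} follows from the next two lemmas, which concern the formula
\[
\textstyle\varphi=\neg\bigwedge_{r\le4}\Box^r\eta.
\]

\begin{lemma}
Every Kripke frame that validates $\Theta$ validates $\varphi$.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is false at a point of a model on such a frame, and pass to the submodel generated by that point. Its frame still validates $\Theta$. Since $R^5\subseteq R^4$, the formula $\eta$ is true everywhere. We construct a splitting, which is a contradiction.

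Let $W_0,W_1$ be the least sets such that every point satisfying $v_0\land z$ is in $W_0$, and every $v_i$-point with a successor in $W_{1-i}$ is in $W_i$. We claim that
\begin{equation}\label{eq:y}
\text{no $y_i$-point has a successor in $W_i$.}
\end{equation}
Otherwise choose $i$ and an edge $x\to x'$ from a $y_i$-point into $W_i$, such that $x'$ enters $W_i$ at the earliest possible stage of the inductive definition. By ($\eta2$), $x'$ does not satisfy $z$. So $x'$ has a successor $x''$ that enters $W_{1-i}$ at an earlier stage. As $R^2\subseteq R^3$, there is a path $x\to u\to u'\to x''$. By ($\eta2$), $u'$ is a $y_{1-i}$-point, against the choice of $x'$.

Give colour $i$ to the $t_i$-points. Give a $b_i$-point colour $i$ if it has a successor in $W_i$, and colour $1-i$ otherwise. Give colour $0$ to all remaining points. This is well defined by ($\eta3$).

A point that satisfies one of the first two disjuncts of ($\eta4$) clearly sees both colours. Let $x$ satisfy $a_i\land\diam t_{1-i}\land\diam b_{1-i}$. It sees colour $1-i$, and it sees a $b_{1-i}$-point $x'$. If $x'$ has no successor in $W_{1-i}$, then $x'$ has colour $i$, and we are done. Otherwise $x\to x'\to x''$ for some $x''\in W_{1-i}$, and there is a path $x\to u\to u'\to x''$. By (\ref{eq:y}), $u'$ is not a $y_{1-i}$-point. So by ($\eta1$), $u$ is a $b_i$-point and $u'$ is a $v_i$-point. Then $u'\in W_i$, and $u$ has colour $i$.
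\end{proof}

\begin{lemma}
The formula $\varphi$ is not a theorem of $\K+\Theta$.
\end{lemma}
\begin{proof}
\emph{The frame.} Let $I=\Nat\cup\{\infty_0,\infty_1\}$. Let $\pi(j)$ be the parity of $j$, with $\pi(\infty_i)=i$. For $j\ne0$, let $j^-$ be $j-1$ if $j\in\Nat$, and $\infty_{1-i}$ if $j=\infty_i$. We define a labelled graph $H$ as follows.
\begin{itemize}
\item For $j\in I$ there are points $A_j,B_j,V_j$, with labels $a_{\pi(j)},b_{\pi(j)},v_{\pi(j)}$. We put $A_j\to B_j\to V_j$. For $j\ne0$ we also put $A_j\to B_{j^-}$ and $V_j\to V_{j^-}$.
\item For $i=0,1$ there are points $Y_i$, with label $y_i$, and $Q_i$, with label $o$. We put $Q_i\to Y_i$, $Y_i\to Q_{1-i}$ and $Y_i\to V_{\infty_i}$.
\item There is a point $A'$, with label $a_1$, that sees $B_{\infty_0}$ and $Q_0$. There is a point $A''$, with label $a_0$, that sees $Q_0$.
\item There are points $T_0,T_1$, with label $o$. They are seen by every point whose label is not $a_0$ or $a_1$.
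\end{itemize}
The active pairs are $(a_i,v_{1-i})$ and $(y_i,v_{1-i})$, for $i=0,1$. The following table lists all active 2-paths and all active 3-paths of $H$, where $j\ne0$:
\[
\begin{array}{l@{\qquad}l}
A_j\to B_{j^-}\to V_{j^-} & A_j\to B_j\to V_j\to V_{j^-}\\
A'\to B_{\infty_0}\to V_{\infty_0} & A'\to Q_0\to Y_0\to V_{\infty_0}\\
Y_i\to V_{\infty_i}\to V_{\infty_{1-i}} & Y_i\to Q_{1-i}\to Y_{1-i}\to V_{\infty_{1-i}}.
\end{array}
\]
So Lemma~\ref{lem:compl} applies, with $n=2$ and $m=3$.

Let $F$ be $H^+$ with one more point $e$, which is seen by $g$ and $h$ and sees only $a_0^1$ and $a_1^1$. The three conclusions of Lemma~\ref{lem:compl} remain true for $F$. Indeed, no 3-path between points of $H$ contains $e$, which gives (i). Every point reaches $g$ in two steps, which gives (ii) and shows that every point reaches every point outside $H$ in three steps. Finally, every 2-path containing $e$ ends outside $H$, which gives (iii). Thus $F$ validates the first two principles of $\Theta$.

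\emph{The admissible sets.} Call $X$ admissible if, for each $Z\in\{A,B,V\}$ and all sufficiently large $j\in\Nat$,
\[
Z_j\in X\quad\text{if and only if}\quad Z_{\infty_{\pi(j)}}\in X.
\]
These sets form a Boolean algebra. It is closed under $\diam$. Indeed, for $j\ge1$, the successors of $Z_{\infty_{\pi(j)}}$ are obtained from those of $Z_j$ by replacing the indices $j$ and $j-1$ of points in the three families with $\infty_{\pi(j)}$ and $\infty_{\pi(j-1)}$.

\emph{The third principle.} As $R^4$ is total, it suffices to show that no splitting $\chi$ of $F$ has admissible colour classes. The two successors of $e$ have different colours. Exchanging the colours if necessary, we may assume $\chi(a_i^1)=1-i$.

The successors of $A''$ are $a_0^1$ and $Q_0$, so $\chi(Q_0)=0$. Those of $A'$ are $a_1^1$, $Q_0$ and $B_{\infty_0}$, so $\chi(B_{\infty_0})=1$. Those of $A_0$ are $a_0^1$ and $B_0$, so $\chi(B_0)=0$. For $j\ge1$, those of $A_j$ are $a_{\pi(j)}^1$, $B_{j-1}$ and $B_j$. Hence $\chi(B_{j-1})=\pi(j-1)$ implies $\chi(B_j)=\pi(j)$. By induction, $B_j$ has colour $0$ for every even $j\in\Nat$, whereas $B_{\infty_0}$ has colour $1$. So the colour classes are not admissible.

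\emph{The valuation.} Make each of $a_i,b_i,v_i,y_i$ true at the points of $H$ with that label, and $z$ true at $V_0$ only. Make $t_0$ true at $T_0$, $Q_0$, $a_1^1$ and all points $s^2$. Make $t_1$ true at $T_1$, $a_0^1$ and $g$. This valuation is admissible, and ($\eta3$) holds everywhere.

Formulas ($\eta1$) and ($\eta2$) hold everywhere by Lemma~\ref{lem:compl}(i) and the table, together with the fact that no $Y_i$ sees $V_0$. As for ($\eta4$), the point $A_0$ satisfies its second disjunct, while $A'$ and the other points $A_j$ satisfy the third one. All remaining points satisfy the first one:
\begin{itemize}
\item $A''$ sees $Q_0$ and $a_0^1$, and the other remaining points of $H$ see $T_0$ and $T_1$;
\item $s^1$ and $g$ see $s^2$ and $g$;
\item $s^2$ and $h$ see $T_0$ and $g$;
\item $e$ sees $a_1^1$ and $a_0^1$.
\end{itemize}
So $\eta$ is true everywhere, and $\varphi$ is refuted in a general frame that validates $\Theta$.
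\end{proof}

\section{Conclusion and further work}

We have shown that the good behaviour of \textsf T, \textsf D, \textsf B, \textsf 4 and \textsf 5 is not a consequence of their shape. Two principles of the simplest kind, a form of density and a form of transitivity, make $\K$ undecidable, and they have the same effect on every weaker base containing $\IMC$. Longer principles do so for all bimodal logics of \cite{DGO}, and three principles make $\K$ Kripke incomplete. Thus Zakharyaschev's theorem for $\mathsf{K4}$ fails when transitivity is weakened to $\Box^4p\imp\Box^5p$. For the programme of \cite{DGO}, the neighbourhood semantics extends uniformly to a large class of principles, but no decision procedure can.

Our results leave several questions unanswered. All our examples use at least two principles, and they say nothing about derivability in logics axiomatised by a single one. Theorem~\ref{thm:mono} does not cover the pairs with $l\le m$, such as $\Box^3p\imp\Box^2p$ together with its converse. We also do not know whether principles containing only $\Box$ can produce undecidability in the absence of $\mathsf C_\Box$.

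On the semantic side, Theorem~\ref{thm:inc} concerns Kripke frames. It would be interesting to know whether reduction principles can make $\K$ incomplete for neighbourhood frames as well.

\end{document}
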